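\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qs}{Q_{\mathrm{star}}}
\newcommand{\Qh}{Q_{\mathrm{hit}}}
\newcommand{\Qc}{Q_{\mathrm{col}}}
\newcommand{\Ulo}{U_{\mathrm{lo}}}
\newcommand{\Uhi}{U_{\mathrm{hi}}}
\newcommand{\walks}{\textbf{Walks}}
\newcommand{\classalg}{\textbf{Class-estimator}}
\newcommand{\compare}{\textbf{Compare}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Sublinear Time Estimation of Degree Distribution Moments:\\ The Cost of Accuracy}
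\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing a $(1\pm\eps)$-approximation of $M_s=\sum_v d_v^s$ in an $n$-vertex graph, using random vertices, degree queries and neighbor queries. Eden, Ron and Seshadhri (ICALP 17, SIDMA 19) gave an algorithm whose complexity depends on a bound $\alpha$ on the degeneracy of the graph. It is optimal up to $\mathrm{poly}(\log n,1/\eps)$ factors, and its cost grows as $\eps^{-2}$.

For every fixed real $s\ge1$, we determine the query complexity up to a constant factor, simultaneously in $n$, $M_s$, $\alpha$ and $\eps$. No logarithmic factor is needed, and the dependence on $\eps$ can be improved polynomially. For example, over graphs with $M_2=\Omega(n)$, the worst-case cost of the second moment is $\Theta(\min\{n,(n/\eps)^{2/3}\})$ in general and $\Theta(\min\{n,\sqrt n/\eps\})$ for bounded degeneracy. The previous bounds were $\widetilde O(n^{2/3}/\eps^2)$ and $\widetilde O(\sqrt n/\eps^2)$. The algorithm replaces the degree ordering of earlier work by killed random walks, and it combines independent samples so that their errors multiply.
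\end{abstract}

\section{Introduction}

The moments of the degree sequence are among the simplest statistics of a graph. They are still delicate to estimate by sampling, because a few vertices may account for most of their value. Let $G=(V,E)$ be a simple undirected graph with $V=[n]$ and $m\ge1$ edges. Write $d_v$ for the degree of $v$, and let $M_s=\sum_vd_v^s$ and $\mu_s=M_s/n$. Isolated vertices are allowed.

Feige~\cite{Feige} approximated the average degree within a factor $2+\eps$ from the degrees of random vertices. Goldreich and Ron~\cite{GR} reached a factor $1+\eps$ by adding neighbor queries, and Gonen, Ron and Shavitt~\cite{GRS} treated star counts and higher moments. Eden, Ron and Seshadhri~\cite{ERS} (henceforth, ERS) then found a much simpler algorithm, and showed that the problem is easier when the degeneracy is small. We use their name for the problem.

\medskip
\noindent{\bf The Degree Distribution Moment Estimation (DDME) Problem.}
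{\em The algorithm is given $n$ and $\eps\in(0,1]$. In one query it may obtain a uniform vertex, the degree of a chosen vertex, or a uniform neighbor of a chosen vertex. With probability at least $2/3$, it must output a value in $(1\pm\eps)\mu_s$.}
\medskip

We estimate $M_s$, which is equivalent. Throughout, $s\ge1$ is a fixed real number, and the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend on $s$ alone.

\subsection{Results}

Suppose that the degeneracy is known to be at most $\alpha$. It never exceeds $M_s^{1/(s+1)}$, so we may cap $\alpha$ at this value, which also covers the case where no bound is given. With $\beta=\min\{\alpha,\mu_s^{1/s}\}$, the main theorem of ERS gives expected complexity
\begin{equation}\label{eq:ers}
O\left(n\Big(\frac{\alpha}{M_s}\Big)^{1/s}+n\beta\cdot\min\Big\{\frac1{M_s^{1/s}},\frac{n^{s-1}}{M_s}\Big\}\right)\cdot\frac{\mathrm{poly}(\log n)}{\eps^2}\;.
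\end{equation}
ERS also show that the expression in parentheses is a lower bound for constant $\eps$. For $s=1$, Eden and Seshadhri~\cite{ES} removed the logarithmic factors. For $s>1$ we know of no improvement in this query model.

We close the gap between the upper and lower bounds for all values of the parameters. The general formula appears in Theorem~\ref{thm:main}. Here are two cases in which it is short.

\begin{theorem}\label{thm:intro}
Suppose that $n\le M_s\le n^s$.
\begin{compactenum}
\item For $s\ge3/2$, with no bound on the degeneracy, the expected number of queries needed for DDME is
\[
O\left(\min\left\{n,\ \frac{n}{(\eps^2M_s)^{1/(s+1)}}+\frac{n^{1-1/s}}{\eps^{2/s}}\right\}\right).
\]
\item For $s\ge1$, given a constant bound on the degeneracy, it is
\[
O\left(\min\left\{n,\ \frac{n}{(\eps^2M_s)^{1/s}},\ \Big(\frac{n^s}{\eps M_s}\Big)^{2/(2s-1)}\right\}\right).
\]
\end{compactenum}
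\end{theorem}

For instance, take $s=2$, $M_2=\Theta(n)$ and no degeneracy bound. The bound~\eqref{eq:ers} is sublinear only for $\eps\gg n^{-1/6}$, while ours is sublinear whenever $\eps\gg n^{-1/2}$.

\begin{theorem}\label{thm:lb-intro}
For all $\eps$ below a sufficiently small constant, the bounds of Theorem~\ref{thm:intro}, and the general bound of Theorem~\ref{thm:main}, are optimal up to constant factors.
\end{theorem}

The precise statement is Theorem~\ref{thm:lb}. The threshold $3/2$ in Theorem~\ref{thm:intro} is sharp. For $1<s<3/2$ a further term, which can be as large as $n^{1/3}/\eps^{4/3}$, may dominate.

\subsection{Three obstacles to accuracy}

Let $T=\eps^2M_s$. Suppose that a graph contains about $1/\eps^2$ potential pieces, each of which contributes $T$ to the moment and is present with probability $1/2$. The moment then fluctuates by about $\eps M_s$, so an algorithm must find a constant fraction of the pieces. A piece may be a star hidden among many ordinary edges, or a complete bipartite graph hidden among many isolated vertices. These are the two lower bound constructions of ERS, used at scale $T$ in place of $M_s$. They suggest that the right way to account for accuracy is to replace $M_s$ by $T$, which can be far cheaper than multiplying by $\eps^{-2}$.

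There is a third obstacle, which is invisible for constant $\eps$. A large dense piece is easy to find, but its size must also be measured. This can be done by hitting it repeatedly with uniform vertices, or by exploring it until many vertices are seen twice. When $s$ is small, both can cost more than finding all the small pieces. Our main theorem says that there is no fourth obstacle.

\subsection{Designing the algorithm}

ERS direct each edge towards its endpoint of higher degree, and average an estimator built on this orientation. Our starting point is instead the procedure in Figure~\ref{fig:walks}. Here $\Poi(x)$ denotes a fresh Poisson variable with mean $x$.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\walks$(p,\lambda)$
\smallskip
\begin{compactenum}
\item Start $\Poi(pn)$ independent walks, each at a uniform vertex.
\item A walk that is at $v$ stops with probability $p/(p+\lambda d_v)$. Otherwise it moves to a uniform neighbor of $v$.
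\item Let $N_v$ be the total number of visits to $v$, including starts. Return the sparse vector $\xi$, where $\xi_v=N_v/(p+\lambda d_v)$.
\end{compactenum}
\end{minipage}}
\caption{Sampling vertices at rate $p$ and edges at rate $\lambda$.}
\label{fig:walks}
\end{figure}

On every graph, each $\xi_v$ has mean exactly $1$. The covariance of $\xi$ is governed by $(pI+\lambda L)^{-1}$, where $L$ is the Laplacian, and the degeneracy enters through one inequality for this matrix. Given independent copies $\xi^1,\dots,\xi^k$ and a set $U$ of non-isolated vertices that is defined by a range of degrees, consider
\begin{equation}\label{eq:Z}
Z_k(U)=\sum_{u\in U}d_u^s\Big(1-\prod_{j=1}^k(1-\xi^j_u)\Big).
\end{equation}
Only visited vertices contribute, so this sum can be computed. It is unbiased, and its error at each vertex is a product of $k$ independent errors. We use $Z_1$ for low degrees, and $Z_k$ with a large constant $k$ for high degrees.

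The main difficulty lies in the intermediate degrees. Such a vertex is usually not visited at all, so multiplying its errors amplifies the noise. Yet $Z_1$ is not good enough either, because the vertices of a dense subgraph are overcounted or undercounted together. We measure this common error by averaging over neighborhoods, which requires only pairwise collisions, and we multiply the averaged errors. A randomized test confines this more expensive step to a part of the graph with few edges.

\subsection{Other related work}

For $s=1$, T\v{e}tek and Thorup~\cite{TT} studied the dependence on $\eps$ in several models. Among their results are a lower bound of $\Omega(n/(\eps\sqrt m))$ for $\eps\ge\sqrt m/n$, and an upper bound of $\widetilde O(\sqrt n/\eps+1/\eps^2)$ with indexed neighbor queries when $m=\Omega(n)$. Chanda~\cite{Chanda} proved an $\Omega(n\alpha/(\eps^2m))$ lower bound when $\eps$ is not too small.

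If uniform edges can be sampled, the correlations described above disappear. That model was studied by Aliakbarpour et al.~\cite{ABGPRY}. Recently Fan and Shin~\cite{FS} obtained tight bounds in it for integers $s\ge2$, in terms of the matching number. The exponents $2/s$ and $2/(2s-1)$ of $1/\eps$ already appear in their work, and our term $\Qs$ below is the counterpart of their bound.

Several of our tools have a history. The walk in Figure~\ref{fig:walks} is the walk with uniform restarts of Avrachenkov, Ribeiro and Towsley~\cite{ART}, cut at its restarts. Unbiased estimation from such tours appears in~\cite{ARS}, and the relation between occupation times and Green's functions is classical (see~\cite{Sznitman}). Short walks were used for sampling edges by Eden, Ron and Rosenbaum~\cite{ERR} and in~\cite{TT}. Estimating sizes and sums by collisions is standard~\cite{KLS,BT}. The product in~\eqref{eq:Z} is close in spirit to the bias reduction of Eden, Houen, Narayanan, Rosenbaum and T\v{e}tek~\cite{EHNRT}. Our first two lower bounds adapt constructions from~\cite{GRS,ERS}, and we present them by encoding a bit string in a graph, as in Eden and Rosenbaum~\cite{ER}.

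\section{The main theorem}

The degeneracy $\alpha(G)$ is the least integer such that every subgraph has a vertex of degree at most $\alpha(G)$. Removing such vertices one at a time orients $G$ with out-degrees at most $\alpha(G)$. Also, some subgraph has minimum degree $\alpha(G)$. Together with the standard norm inequalities, these facts give
\begin{equation}\label{eq:basic}
m\le\alpha(G)n,\qquad \alpha(G)^{s+1}\le M_s\le2\alpha(G)n^s,\qquad M_s^{1/s}\le2m\le n^{1-1/s}M_s^{1/s}.
\end{equation}

\begin{definition}\label{def:Q}
Let $1\le M\le n^{s+1}$, $\alpha\ge1$ and $0<\eps\le1$. Put $\theta=M^{1/(s+1)}$, and replace $\alpha$ by $\min\{\alpha,\theta\}$. Define
\[
T=\eps^2M,\qquad \beta=\min\Big\{\alpha,\Big(\frac Mn\Big)^{1/s}\Big\},\qquad
\Lambda=\min\left\{\frac1{T^{1/s}},\ \Big(\frac{n\beta}{MT}\Big)^{\frac1{2s-1}},\ \frac{n^{s-1}}T\right\}.
\]
The costs of the three obstacles are
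\begin{align*}
\Qs&=n\beta\Lambda,\\
\Qh&=n\cdot\min\left\{(\alpha/T)^{1/s},\ T^{-1/(s+1)}\right\},\\
\Qc&=\frac1{\eps^2}\cdot\min\left\{(\eps^2n)^{1/3},\ \Big(\frac{\eps^2n\alpha}{T^{1/s}}\Big)^{\frac s{3s-2}},\ n\Big(\frac\alpha M\Big)^{1/s}\right\}.
\end{align*}
Finally, let
\[
Q=Q(n,\alpha,M,\eps)=\min\{n,\ n\alpha\Lambda,\ \Qs+\Qh+\Qc\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every real $s\ge1$ there is an algorithm with the following guarantee. Given $n$, $\eps$, a bound $\alpha\ge\alpha(G)$ (possibly $\alpha=n$), and query access to $G$, it outputs a value in $(1\pm\eps)M_s$ with probability at least $2/3$. Its expected number of queries is $O(Q(n,\alpha,M_s,\eps))$.
\end{theorem}

The algorithm is not given $M_s$ or $m$. If arithmetic, dictionary operations and Poisson sampling have unit cost, then its expected running time is $O(Q+\log n)$. Each of $\Qs$, $\Qh$ and $\Qc$ is at most the bound~\eqref{eq:ers} with its logarithmic factors deleted. When $\beta=\alpha$, the formula reduces to $Q=\min\{n,\Qs\}$.

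The next claim collects the calculations that the upper and lower bounds share. Let
\[
\psi(d)=\min\{\alpha,d\}\cdot d^{s-1}.
\]

\begin{claim}\label{clm:calc}
Let $q>0$ and $p=q/n$.
\begin{compactenum}
\item If $\beta=(M/n)^{1/s}$ and $\Qs<n$, then $\eps^2n>1$, $\Lambda=\min\{T^{-1/s},n^{s-1}/T\}$, and
\[
\eps^2\Qs=\min\{(\eps^2n)^{1-1/s},\ (n/\theta)^{s-1/s}\}\ge1.
\]
\item If $q>\Qh$, then $\psi(1/p)<pT$.
\item Suppose that $\Qh<q\le\eps^{-2}n(\alpha/M)^{1/s}$. Then $\psi(d)=pT$ has a least solution $d_0$, and $1/p<d_0\le(M/\alpha)^{1/s}$. The number $r_0=T/d_0^s$ is at most $1/p$. If $q\le\Qc$, then $\eps^2q\le\sqrt{r_0}$. If $\Qc\le q<\eps^{-2}n(\alpha/M)^{1/s}$, then $\eps^2q\ge\sqrt{r_0}$.
\end{compactenum}
\end{claim}

\begin{proof}
In Item~1, the three terms of $\Lambda$ give $\eps^2n\beta\Lambda$ the values $(\eps^2n)^{1-1/s}$, $(\eps^2n)^{1-1/(2s-1)}$ and $(n/\theta)^{s-1/s}$. If $\eps^2n\le1$, then all three are at least $\eps^2n$, contrary to $\Qs<n$. So $\eps^2n>1$, all three are at least $1$, and the second is at least the first.

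Item~2 follows from $\psi(1/p)=\min\{\alpha p^{1-s},p^{-s}\}$.

For Item~3, let $K=(M/\alpha)^{1/s}\ge\alpha$. Then $\psi(1/p)<pT\le M/K=\psi(K)$, which locates $d_0$. For $s>1$, solving for $d_0$ gives
\[
r_0=\min\left\{\frac1p,\ \Big(\frac{\alpha}{pT^{1/s}}\Big)^{s/(s-1)}\right\}.
\]
Comparing $(\eps^2q)^2$ with these two terms is the same as comparing $\eps^2q$ with the first two terms of the minimum in $\Qc$. For $s=1$ we have $r_0=1/p$, and the second and third terms in $\Qc$ coincide, so the conclusions hold as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We check that the two expressions are $\Theta(Q)$. In the first item, $\alpha=\theta$ and $\beta=(M/n)^{1/s}$. If $\Qs\ge n$, then both $Q$ and the stated expression equal $n$. Otherwise Claim~\ref{clm:calc}(1) and $T\le n^s$ give $\Lambda=T^{-1/s}$ and $\Qs=n^{1-1/s}/\eps^{2/s}$. This is at least $\Qc$ because $1-1/s\ge1/3$. Moreover, $\Qh=nT^{-1/(s+1)}$, and both $\Qs$ and $\Qh$ are at most $n\alpha\Lambda$. In the second item $\alpha$ and $\beta$ are $\Theta(1)$, so $Q=\Theta(\min\{n,n\Lambda\})$. The last term of $\Lambda$ is redundant since $T\le n^s$.
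\end{proof}

To see that the threshold $3/2$ is sharp, let $1<s<3/2$, $M=n^s$, $\alpha=\theta$ and $\eps^2n=n^\zeta$ for a small constant $\zeta>0$. Then $Q=\Theta(\Qc)=\Theta(n^{1-2\zeta/3})$, which exceeds $\Qs+\Qh$ by a power of $n$.

\section{The variance of the walk estimators}\label{sec:walks}

Let $\Gamma(v)$ be the set of neighbors of $v$. Let $A$ be the adjacency matrix, $D$ the diagonal matrix of degrees, and $L=D-A$. For $p,\lambda>0$ put $C=(pI+\lambda L)^{-1}$. We write $\preceq$ for the positive semidefinite order. In this section and the next, $\alpha$ is any upper bound on $\alpha(G)$, and
\[
\sigma_v=\min\{1,\alpha/d_v\}.
\]

\begin{lemma}\label{lem:walks}
\walks$(p,\lambda)$ makes $O(pn+\lambda m)$ queries in expectation, and $\EX[\xi_v]=1$ for every $v$. Moreover, $0\le\cov[\xi_u,\xi_v]\le2C_{uv}$ for all $u,v$, and $\var[x^\top\xi]\le2x^\top Cx$ for every vector $x$.
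\end{lemma}

\begin{proof}
Let $\pi_v=p+\lambda d_v$ and $\Pi=\mathrm{diag}(\pi)$. The killed walk has transition matrix $\lambda\Pi^{-1}A$, and $(I-\lambda\Pi^{-1}A)^{-1}=C\Pi$. Thus a walk that starts at $u$ makes $C_{uv}\pi_v$ visits to $v$ in expectation. In particular, $C_{uv}\ge0$ and $C_{vv}\ge1/\pi_v$. Since $L\one=0$, every row and column of $C$ sums to $1/p$. Hence $\EX[N_v]=p\sum_uC_{uv}\pi_v=\pi_v$, which gives both the mean and the cost.

The number of walks is Poisson, so $\cov[N_u,N_v]$ is the expected number of pairs of a visit to $u$ and a visit to $v$ by the same walk. Splitting according to which visit comes first, this number is $2\pi_uC_{uv}\pi_v-\pi_u\one[u=v]$. So the covariance matrix of $\xi$ is $2C-\Pi^{-1}$, and the remaining statements follow.
\end{proof}

\begin{lemma}\label{lem:green}
The matrix $C$ has the following properties.
\begin{compactenum}
\item $C\preceq I/p$, and $(Lg)^\top C(Lg)\le\frac1\lambda\sum_ud_ug_u^2$ for every vector $g\ge0$.
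\item $C_{uv}\le\frac1{pd_v}+\frac{\one[u=v]}{\lambda d_v}$.
\item $x^\top Cx\le6\sum_vx_v^2\min\big\{\frac1p,\ \frac1{\lambda d_v}+\frac\alpha{pd_v}\big\}$ for every vector $x$.
\end{compactenum}
\end{lemma}

\begin{proof}
Diagonalizing $L$ gives $C\preceq I/p$ and $LCL\preceq L/\lambda$. For $g\ge0$ we have $g^\top Lg\le g^\top Dg$, and Item~1 follows. For Item~2, the $(u,v)$ entry of $C(pI+\lambda L)=I$ reads
\[
(p+\lambda d_v)C_{uv}=\one[u=v]+\lambda\sum_{w\in\Gamma(v)}C_{uw}\le\one[u=v]+\lambda/p.
\]
For Item~3, orient $G$ with out-degrees at most $\alpha$. For every vector $y$,
\[
y^\top Dy=\sum_{v\to u}(y_v^2+y_u^2)\le\sum_{v\to u}\big(3y_v^2+2(y_u-y_v)^2\big)\le3\alpha\|y\|^2+2y^\top Ly.
\]
So $D\preceq\kappa C^{-1}$ for $\kappa=3(1/\lambda+\alpha/p)$. Therefore $pI+D/\kappa\preceq2C^{-1}$, and inverting gives $C\preceq2(pI+D/\kappa)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:Zk}
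Let $\lambda\le p$, and let $k\ge1$ be a constant integer. Then $\EX[Z_k(U)]=\sum_{u\in U}d_u^s$, and
\[
\var[Z_k(U)]=O\left(\sum_{u\in U}d_u^{2s}\Big(\frac1{(\lambda d_u)^k}+\frac{\min\{\alpha,d_u\}}{(pd_u)^k}\Big)\right).
\]
\end{lemma}

\begin{proof}
By the independence of the copies, the estimator is unbiased and its variance is
\[
\sum_{u,v\in U}d_u^sd_v^s\,\cov[\xi_u,\xi_v]^k\le2^k\sum_{u,v\in U}d_u^sd_v^s\,C_{uv}^k.
\]
Lemma~\ref{lem:green}(2) gives $C_{uu}\le2/(\lambda d_u)$, which handles the diagonal terms. For $u\ne v$ it gives, by symmetry, $C_{uv}\le1/(p\sqrt{d_ud_v})$. So the off-diagonal terms sum to at most $x^\top Cx$, where $x_u=d_u^s(pd_u)^{-(k-1)/2}$ on $U$ and $x_u=0$ elsewhere. Now apply Lemma~\ref{lem:green}(3), in which the minimum is at most $1/(\lambda d_u)+\sigma_u/p$, and use $\lambda\le p$.
\end{proof}

For $k=1$ we need one more bound. It plays the role of the main variance bound of ERS, and has no logarithmic loss.

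\begin{lemma}\label{lem:Z1}
Let $\lambda\le p$. Then $\var[Z_1(U)]=O\big(\frac1\lambda\sum_{u\in U}d_u^{2s-1}+\frac1p\,\alpha^{1/s}M_s^{2-1/s}\big)$.
\end{lemma}

\begin{proof}
Let $K=(M_s/\alpha)^{1/s}$, and split $U$ at degree $K$. For the lower part, use Lemma~\ref{lem:Zk} and $\alpha\sum_{d_u\le K}d_u^{2s-1}\le\alpha K^{s-1}M_s=M_s^2/K$. For the upper part, let $g_u=d_u^{s-1}$ on it and $g_u=0$ elsewhere. Its estimator is $(Dg)^\top\xi$, and $Dg=Lg+Ag$. By Lemmas~\ref{lem:walks} and~\ref{lem:green}(1), its variance is $O(\frac1\lambda\sum_ud_ug_u^2+\frac1p\|Ag\|^2)$. The triangle inequality over the columns of $A$ gives $\|Ag\|\le\sum_ug_u\sqrt{d_u}\le M_s/\sqrt K$.
\end{proof}

\section{Estimating an intermediate degree class}\label{sec:class}

From now on $k=\lceil2s+2\rceil$. Let $H$ be the set of vertices whose degree lies in a given subinterval of $(d,2d]$, and let $M_H=\sum_{u\in H}d_u^s$. Given a vertex sampling rate $p$ and a number $T$, we wish to estimate $M_H$ with variance $O(TM_H)$. Set
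\[
a=\min\{\alpha,d\},\qquad r=T/d^s,\qquad R=rd.
\]
Let $g_u=(d_u/2d)^{s-1}\le1$ for $u\in H$, and $g_u=0$ otherwise. Define
\[
\rho_v=\sum_{u\in\Gamma(v)}g_u,\qquad F=\sum_v\rho_v=\sum_ud_ug_u=\frac{M_H}{(2d)^{s-1}},\qquad z_v=\frac{\sigma_v\rho_v}{pR}.
\]
The vertices with large $z_v$ are the ones that cause large correlations. The algorithm does not know $\rho_v$, and it identifies these vertices by a test.

\begin{definition}
A {\sf probe} at $v$ draws a uniform neighbor $u$, queries its degree, and {\sf accepts} $u$ with probability $g_u$. The {\sf test} of $v$ makes up to $\Poi(\sigma_vd_v/(pR))$ probes at $v$. It stops and passes as soon as $k$ probes have accepted, and otherwise it fails. Let $W$ be the set of vertices that pass, and let $S=W\cup\{v:d_v>d\}$.
\end{definition}

Each vertex has a single test, with its own independent randomness. The algorithm (Figure~\ref{fig:class}) runs it the first time that its outcome is needed, and stores the result. Membership in $S$ requires no test when $d_v>d$.

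\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\classalg$(H,d,p,T)$
\smallskip
\begin{compactenum}
\item For $j=0,\dots,k$, obtain $\xi^j$ from \walks$(p,p/a)$. Set $Z=0$.\label{step:walk}
\item For $j=1,\dots,k$, build a table $Y^j$ as follows. For every $w\in S$ with $\xi^j_w>0$, draw $\Poi(\xi^j_wd_w/(d\sqrt r))$ uniform neighbors of $w$. For $u\in H$, let $Y^j_u$ be $d\sqrt r/d_u$ times the number of times that $u$ was drawn.\label{step:table}
\item For $j=0,\dots,k$ and every $w$ with $\xi^j_w>0$, make $\Poi(\xi^j_wd_w/R)$ probes at $w$. Whenever a probe accepts a vertex $u$:\label{step:sample}
\begin{compactenum}
\item If $j=0$ and $w\notin W$, add $R$ to $Z$.
\item If $j\ge1$, draw a uniform neighbor $v$ of $u$. If $v\in W$, add $R\prod_{i=1}^{j-1}\compare(v,i)$ to $Z$.
\end{compactenum}
\item Return $(2d)^{s-1}Z$.
\end{compactenum}
\medskip
\compare$(v,i)$
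\smallskip
\begin{compactenum}
\item Probe at $v$ until $B=\lceil\sqrt r\,\rceil$ probes have accepted, giving $u_1,\dots,u_B$.
\item Draw a uniform neighbor $w'$ of $u_1$. Return $\one[w'\in S]-\frac1B\sum_{l=1}^BY^i_{u_l}$.
\end{compactenum}
\end{minipage}}
\caption{Estimating the contribution of one degree class. An empty product equals $1$.}
\label{fig:class}
\end{figure}

\begin{lemma}\label{lem:class}
Suppose that $M_s\le M$, $r\ge1$, $pd\ge1$ and $(pd)^k\ge a/r$. Then \classalg\ returns an unbiased estimate of $M_H$ with variance $O(TM_H)$. Its expected number of queries is
\begin{equation}\label{eq:class-cost}
O\left(pn+\frac{pm}a+\frac{md^{s-1}}T+\frac M{d\sqrt r}\Big(d^{1-s}+\min\Big\{\frac\alpha{pT},\ (pT)^{1/s-1}\Big\}\Big)\right).
\end{equation}
\end{lemma}

We start with some notation and two claims. A vertex with $\rho_v=0$ has no neighbor in $H$ and is not in $W$, so we ignore such vertices in the variance analysis. Since $p/a\ge p/\alpha$, Lemmas~\ref{lem:walks} and~\ref{lem:green}(3) give
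\begin{equation}\label{eq:varxi}
\var[x^\top\xi^j]\le2x^\top Cx\le\frac{24}p\sum_v\sigma_vx_v^2.
\end{equation}

\begin{claim}\label{clm:test}
Let $\omega_v=(1+1/z_v)^k$. Then $\Pr[v\in W]\le\min\{1,z_v\}^k\le2^k/\omega_v$, and $\Pr[v\notin W]\le k/z_v$.
\end{claim}

\begin{proof}
The test passes with probability $\Pr[\Poi(z_v)\ge k]\le z_v^k/k!$. For the last bound, note that $z\Pr[\Poi(z)<k]=\sum_{i=1}^ki\Pr[\Poi(z)=i]\le k$.
\end{proof}

For a vector $y$ indexed by $H$, let $\avg y_v=\frac1{\rho_v}\sum_{u\in\Gamma(v)}g_uy_u$. This is the mean of $y_u$ when $u$ is the result of an accepting probe at $v$. For $u\in H$ put
\[
\phi_u=\frac{|\Gamma(u)\cap S|}{d_u},\qquad X^j_u=\frac1{d_u}\sum_{w\in\Gamma(u)}\xi^j_w,\qquad \bar Y^j_u=\frac1{d_u}\sum_{w\in\Gamma(u)\cap S}\xi^j_w,
\]
and let $\delta^j_v=\avg{\phi-Y^j}_v$. Given $W$, the pairs $(\xi^j,Y^j)$ are independent and identically distributed. Given $W$ and $\xi^j$, Poisson splitting shows that the entries $Y^j_u$ are independent, with
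\begin{equation}\label{eq:table}
\text{mean }\ \bar Y^j_u\qquad\text{and variance }\ \frac{d\sqrt r}{d_u}\,\bar Y^j_u.
\end{equation}
Also $\EX[\bar Y^j_u\mid W]=\phi_u\le1$, so $\EX[\delta^j_v\mid W]=0$.

\begin{claim}\label{clm:table}
Fix $W$. For every $j\ge1$ we have $\EX[\delta^j_v\delta^j_{v'}]=\Sigma_1(v,v')+\Sigma_2(v,v')$, where:
\begin{compactenum}
\item $0\le\Sigma_1(v,v')\le2/(pd)$, and $\sum_{v,v'}\rho_v\rho_{v'}\Sigma_1(v,v')=O(aF/p)$.
\item $0\le\Sigma_2(v,v')\le1/z_v$, and $\sum_{v'}\rho_{v'}\Sigma_2(v,v')\le R$.
\end{compactenum}
Given the table $Y^j$, the output of \compare$(v,j)$ has mean $\delta^j_v$. Averaged over the table as well, its second moment is $O(1+1/z_v)$.
\end{claim}

\begin{proof}
We omit the index $j$. By~\eqref{eq:table} and the law of total covariance, we may take
\[
\Sigma_1(v,v')=\cov\big[\avg{\bar Y}_v,\avg{\bar Y}_{v'}\big],\qquad
\Sigma_2(v,v')=\frac{d\sqrt r}{\rho_v\rho_{v'}}\sum_{u\in\Gamma(v)\cap\Gamma(v')}\frac{g_u^2\phi_u}{d_u}.
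\]
All covariances of $\xi$ are nonnegative, so $\Sigma_1\ge0$. Since $C\preceq I/p$, we have $\var[\bar Y_u]\le2/(pd_u)$, and hence $\Sigma_1\le2/(pd)$. The sum in Item~1 is the variance of $\sum_v\rho_v\avg{\bar Y}_v=\sum_{w\in S}\rho_w\xi_w$, so it is at most $2\rho^\top C\rho$. Write $\rho=Dg-Lg$. By~\eqref{eq:varxi} and Lemma~\ref{lem:green}(1),
\[
\rho^\top C\rho=O\Big(\frac1p\sum_u\sigma_ud_u^2g_u^2+\frac ap\sum_ud_ug_u^2\Big)=O(aF/p),
\]
where we used $\sigma_ud_u\le2a$ for $u\in H$.

For Item~2, extending the sum in $\Sigma_2$ to all of $\Gamma(v')$ gives $\Sigma_2(v,v')\le\sqrt r/\rho_v$. This is at most $1/z_v$ because $pR\ge r\ge\sqrt r$. Each $u$ has $d_u$ neighbors $v'$, so $\sum_{v'}\rho_{v'}\Sigma_2(v,v')\le\frac{d\sqrt r}{\rho_v}\sum_{u\in\Gamma(v)}g_u^2\le R$.

The mean of \compare\ is immediate from its definition. Its second moment is at most
\[
1+\EX\big[\avg Y_v^2\big]+\frac1B\max_{u\in H}\EX[Y_u^2]\le1+\Big(3+\frac1{z_v}\Big)+\frac{3+\sqrt r}B=O(1+1/z_v).\qedhere
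\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Since $T=Rd^{s-1}$, the first statement amounts to $\EX[Z]=F$ and $\var[Z]=O(RF)$. Let $P^j_v=\prod_{i=1}^{j-1}\delta^i_v$. By Claim~\ref{clm:table}, $\EX[(P^j_v)^2\mid W]=O(\omega_v)$.

\medskip\noindent{\sf The sampling in Step~\ref{step:sample}.}
Condition on the tests, the walks and the tables. In round $0$, the number of accepting probes at $w$ is Poisson with mean $\rho_w\xi^0_w/R$. In round $j\ge1$, the number of times that $v$ is drawn is Poisson with mean $\rho_v\avg{X^j}_v/R$. These counts are independent. So the conditional mean of $Z$ is
\[
\bar Z=\sum_{w\notin W}\rho_w\xi^0_w+\sum_{j=1}^k\sum_{v\in W}\rho_v\avg{X^j}_vP^j_v.
\]
The variance of a sum of a Poisson number of independent, identically distributed terms is the mean number of terms times the second moment of one term. By Claim~\ref{clm:table} and the independence of the rounds, the conditional variance of $Z$, averaged over the walks and tables, is therefore $O(RF+R\sum_{v\in W}\rho_v\omega_v)$. By Claim~\ref{clm:test}, its average over $W$ is $O(RF)$.

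It remains to analyze $\bar Z$. The telescoping identity $1=\sum_{j=1}^k(1-\delta^j_v)P^j_v+P^{k+1}_v$ gives $\bar Z-F=E_0+\sum_{j=1}^kE_j-E_*$, where
\[
E_0=\sum_{w\notin W}\rho_w(\xi^0_w-1),\qquad
E_j=\sum_{v\in W}\rho_vP^j_v\avg{X^j-1+\phi-Y^j}_v,\qquad
E_*=\sum_{v\in W}\rho_vP^{k+1}_v.
\]
Given $W$, each of these has mean zero, so $\EX[Z]=F$. We show that each has second moment $O(RF)$.

\medskip\noindent{\sf The term $E_0$.}
By~\eqref{eq:varxi}, $\EX[E_0^2\mid W]=O(R\sum_{w\notin W}z_w\rho_w)$. Now apply Claim~\ref{clm:test}.

\medskip\noindent{\sf The terms $E_j$.}
For $u\in H$ let $c_u=\frac1{d_u}\sum_{v\in\Gamma(u)\cap W}P^j_v$. It depends only on $W$ and on the rounds before $j$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cu}
\EX[c_u^2\mid W]=O\Big(\frac1{d_u}\sum_{v\in\Gamma(u)\cap W}\omega_v\Big).
\end{equation}
We have $X^j_u-1+\phi_u-Y^j_u=\frac1{d_u}\sum_{w\in\Gamma(u)\setminus S}(\xi^j_w-1)+(\bar Y^j_u-Y^j_u)$, and hence
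\[
E_j=\sum_{w\notin S}(\xi^j_w-1)\sum_{u\in\Gamma(w)}g_uc_u\ +\ \sum_{u\in H}g_ud_uc_u(\bar Y^j_u-Y^j_u).
\]
By~\eqref{eq:table}, the second sum has second moment at most $d\sqrt r\sum_ug_u^2d_u\EX[c_u^2]$. This is $O(RF)$, since $\EX[c_u^2]=O(1)$ by~\eqref{eq:cu} and Claim~\ref{clm:test}. By~\eqref{eq:varxi} and Cauchy--Schwarz, the first sum has second moment
\[
O\Big(R\sum_w\sum_{u\in\Gamma(w)}g_u\,\EX\big[z_w\one[w\notin W]\,c_u^2\big]\Big).
\]
The events $w\notin W$ and $v\in W$ are independent if $v\ne w$, and disjoint if $v=w$. Thus Claim~\ref{clm:test} gives $z_w\omega_v\Pr[w\notin W,\,v\in W]=O(1)$. By~\eqref{eq:cu}, each expectation in the last display is $O(1)$, and the total is $O(RF)$.

\medskip\noindent{\sf The term $E_*$.}
This is where the errors multiply. By the independence of the rounds and Claim~\ref{clm:table},
\[
\EX[E_*^2\mid W]=\sum_{v,v'\in W}\rho_v\rho_{v'}\big(\Sigma_1(v,v')+\Sigma_2(v,v')\big)^k
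=O\Big(\frac{adF}{(pd)^k}+R\sum_{v\in W}\frac{\rho_v}{z_v^{k-1}}\Big).
\]
The first term is $O(RF)$ because $(pd)^k\ge a/r$. The second has expectation $O(RF)$ by Claim~\ref{clm:test}.

\medskip\noindent{\sf The number of queries.}
Let $\vol=\sum_vd_v\min\{1,z_v\}$, which bounds $\EX[\sum_{v\in W}d_v]$. Note that $F/(pR)\le M/(pT)$. Using $\sigma_vd_v\le\alpha$ gives $\vol\le\alpha M/(pT)$. H\"older's inequality gives $\vol\le M^{1/s}(\sum_vz_v)^{1-1/s}$. Hence
\begin{equation}\label{eq:vol}
\vol\le M\min\{\alpha/(pT),\ (pT)^{1/s-1}\}.
\end{equation}
We first count the expected number of queries outside the tests. Step~\ref{step:walk} costs $O(pn+pm/a)$. Since $\sum_{d_v>d}d_v\le Md^{1-s}$, Step~\ref{step:table} costs $O((\vol+Md^{1-s})/(d\sqrt r))$. Step~\ref{step:sample} costs $O(m/R)$, apart from the calls to \compare. A vertex $v\in W$ receives $O(\rho_v/R)$ such calls in expectation, each of expected cost $O(Bd_v/\rho_v)$. Their total is $O(\vol/(d\sqrt r))$.

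Step~\ref{step:table} tests only visited vertices $w$ with $d_w\le d$, and for these $\sigma_wd_w\le a$. The expected cost of these tests is
\[
O\Big(\sum_{d_w\le d}p\Big(1+\frac{d_w}a\Big)\frac{\sigma_wd_w}{pR}\Big)=O(m/R).
\]
For the tests in Step~\ref{step:sample}, pretend that \compare\ is called whether or not $v\in W$. This only adds requests for tests, and it makes the requests independent of the tests. A vertex $y$ is requested $O(\rho_y/R)$ times in expectation in the roles of $w$ and $v$. The same holds in the role of $w'$, because
\[
\sum_v\rho_v\sum_{u\in\Gamma(v)\cap\Gamma(y)}\frac{g_u}{\rho_v}\cdot\frac1{d_u}=\rho_y.
\]
The expected number of probes in the test of $y$ is at most
\[
\min\Big\{\frac{\sigma_yd_y}{pR},\frac{kd_y}{\rho_y}\Big\}\le\frac{kd_y}{\rho_y}\min\{1,z_y\}.
\]
So these tests cost $O(\vol/R)=O(\vol/(d\sqrt r))$. Adding everything and applying~\eqref{eq:vol} proves~\eqref{eq:class-cost}.
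\end{proof}

\section{Wrapping things up}

We first combine the estimators when an upper bound on $M_s$ is known, and then remove this assumption by a geometric search.

\begin{theorem}\label{thm:advice}
Given $n,\alpha,M,\eps$ with $\alpha(G)\le\alpha$ and $M_s\le M\le n^{s+1}$, one can compute an unbiased estimate of $M_s$ with variance $O(\eps^2M^2)$, using $O(Q(n,\alpha,M,\eps))$ queries in expectation.
\end{theorem}

\begin{proof}
We use the notation of Definition~\ref{def:Q}, so the target variance is $O(MT)$. By~\eqref{eq:basic}, the capped value of $\alpha$ still bounds $\alpha(G)$, and $m\le n\beta$. If $Q=n$ we query all the degrees, so assume that $Q<n$. Let $p=Q/n$. The estimators $Z_1$ and $Z_k$ below use \walks$(p,\Lambda)$, at cost $O(pn+\Lambda m)=O(Q+\Qs)=O(Q)$. Different sets of vertices are estimated independently.

Let $\Ulo=\{u:0<d_u\le1/\Lambda\}$ and $\Uhi=\{u:d_u>1/\Lambda\}$. For every real $j\in[1,k]$, the left side of the next display is at most $\sum_ud_u^{2s-j}\Lambda^{-j}$. Taking $j=s$, $j=2s-1$ and $j=1$, we get
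\begin{equation}\label{eq:noise}
\sum_{u\in\Ulo}\frac{d_u^{2s}}{\Lambda d_u}+\sum_{u\in\Uhi}\frac{d_u^{2s}}{(\Lambda d_u)^k}
\le\min\Big\{\frac M{\Lambda^s},\ \frac{2n\beta}{\Lambda^{2s-1}},\ \frac{Mn^{s-1}}\Lambda\Big\}\le2MT.
\end{equation}
If $Q=n\alpha\Lambda$, then $p=\alpha\Lambda$. By Lemma~\ref{lem:Zk} and~\eqref{eq:noise}, the estimate $Z_1(\Ulo)+Z_k(\Uhi)$ has variance $O(MT)$, and we are done.

From now on $Q=\Qs+\Qh+\Qc<\min\{n,n\alpha\Lambda\}$. Then $\beta<\alpha$, so Claim~\ref{clm:calc}(1) applies. Also $\Qh<n$ forces $T>1$, and therefore $p>\Qh/n\ge T^{-1/s}\ge\Lambda$.

\medskip\noindent{\sf High degrees.}
We use $Z_k(\Uhi)$. Every $u\in\Uhi$ has $d_u\ge1/p$, and $d\,\psi(d)/(pd)^k$ is decreasing in $d$. So by Claim~\ref{clm:calc}(2),
\[
\sum_{u\in\Uhi}d_u^{2s}\frac{\min\{\alpha,d_u\}}{(pd_u)^k}\le M\cdot\frac{\psi(1/p)}p\le MT.
\]
By Lemma~\ref{lem:Zk} and~\eqref{eq:noise}, the variance is $O(MT)$.

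\medskip\noindent{\sf Low degrees.}
If $Q\ge\eps^{-2}n(\alpha/M)^{1/s}$, then $Z_1(\Ulo)$ has variance $O(MT)$ by Lemma~\ref{lem:Z1} and~\eqref{eq:noise}, and we are done. Otherwise, let $d_0$ and $r_0$ be given by Claim~\ref{clm:calc}(3) with $q=Q$. Thus
\[
\psi(d_0)=pT,\qquad pd_0>1,\qquad r_0\le1/p,\qquad \eps^{-2}\sqrt{r_0}\le Q.
\]
We apply $Z_1$ to the vertices of $\Ulo$ of degree at most $d_0$. By Lemma~\ref{lem:Zk} and~\eqref{eq:noise}, the variance is $O(MT+M\psi(d_0)/p)=O(MT)$.

\medskip\noindent{\sf Intermediate degrees.}
Let $d_1=\min\{n,1/\Lambda\}$. By Claim~\ref{clm:calc}(1), $\Lambda$ equals $T^{-1/s}$ or $n^{s-1}/T$. In both cases $d_1^{s-1}\le\Lambda T$, and so $d_1^s\le T$. Let $\gamma=(2-s)/4$ if $s<2$, and $\gamma=1/4$ otherwise. For each $x=1,2,4,\dots$ such that $d=xd_0<d_1$, we run \classalg\ on the degrees in $(d,\min\{2d,d_1\}]$, with the reduced rate $p_x=px^{-\gamma}$.

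The hypotheses of Lemma~\ref{lem:class} hold. Indeed, $r=r_0/x^s\ge1$ and $p_xd=pd_0x^{1-\gamma}\ge1$. Since $k(1-\gamma)\ge s+1$, we also have
\[
a/r=d\,\psi(d)/T\le x^{s+1}pd_0\le(p_xd)^k.
\]
The classes are disjoint, so their variances add up to $O(TM)$.

It remains to sum the four terms of~\eqref{eq:class-cost} over $x$. The terms $p_xn$ form a geometric series with sum $O(Q)$. Since $d_0^s\ge pT=\eps^2Q\cdot M/n\ge M/n$, we have $a\ge\beta\ge m/n$. So the second term is at most the first. For $s>1$, the third terms sum to $O(md_1^{s-1}/T)=O(m\Lambda)=O(Q)$. For $s=1$, each of them is at most $\eps^{-2}$, and there are at most $1+\log_2r_0=O(\sqrt{r_0})$ classes (if there are any). Their sum is again $O(Q)$.

For the fourth term, $\psi(d_0)=pT$ implies $\min\{\alpha/(pT),(pT)^{1/s-1}\}\le d_0^{1-s}$. Replacing $p$ by $p_x$ increases this minimum by a factor of at most $x^\gamma$. So the fourth term is
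\[
O\Big(\frac{Mx^\gamma d_0^{1-s}}{d\sqrt r}\Big)=O\big(x^{\gamma+s/2-1}\cdot\eps^{-2}\sqrt{r_0}\big).
\]
For $s<2$ the exponent of $x$ is negative, and the sum is $O(Q)$. For $s\ge2$ the exponent lies in $(0,s/2)$, and $x^s\le r_0$. So the sum is $O(\eps^{-2}r_0)=O(n/(\eps^2Q))$. In this case $(n/\theta)^{s-1/s}\ge n/\theta\ge n(\alpha/M)^{1/s}>\eps^2Q$, so the minimum in Claim~\ref{clm:calc}(1) is attained by its first term. Hence $\eps^2Q\ge(\eps^2n)^{1/2}$, that is, $n/(\eps^2Q)\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We try the guesses $y=n^{s+1},n^{s+1}/2,\dots$ in turn. For the guess $y$, set
\[
p(y)=\min\{(\alpha/y)^{1/s},\ y^{-1/(s+1)}\},\qquad\lambda(y)=\min\{p(y),\ y^{-1/s},\ n^{s-1}/y\}.
\]
(For $y\ge1$ the first term of $\lambda(y)$ is redundant.) Let $X$ be the average of a large constant number of copies of $Z_1$, taken over all non-isolated vertices with these parameters. We stop as soon as $X\ge100y$.

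The variable $X$ is nonnegative and has mean $M_s$. By Markov's inequality, the probability of stopping at some $y\ge M_s$ is at most $2/100$. Next, $\sum_ud_u^{2s-1}\le M_s\min\{M_s^{1-1/s},n^{s-1}\}=M_s^2/\lambda(M_s)$. Apply Lemma~\ref{lem:Z1} with the degeneracy bound $\min\{\alpha,M_s^{1/(s+1)}\}$. It shows that $\var[Z_1]=O(M_s^2)$ whenever $y\le M_s$. So, by Chebyshev's inequality, each round with $y\le M_s/200$ stops with probability at least $99/100$.

Let $\widehat M$ be $400$ times the last guess, clipped to $[1,n^{s+1}]$. Then $M_s\le\widehat M\le400M_s$ with probability at least $0.97$, and $\EX[(M_s/\widehat M)^2]=O(1)$.

Halving $y$ multiplies $p(y)n+\lambda(y)m$ by a factor between $2^{1/(s+1)}$ and $2$. So the expected cost of the search is $O(p(M_s)n+\lambda(M_s)m)$. We check that this is $O(Q)$, with $M=M_s$ in Definition~\ref{def:Q}. Since $2n\beta\ge2m\ge M_s^{1/s}$, we have $\lambda(M_s)=O(\Lambda)$. Thus $\lambda(M_s)m=O(\min\{n,\Qs\})=O(Q)$. The term $p(M_s)n=n(\alpha/M_s)^{1/s}$ is at most $\min\{n,\Qh\}$. It is also $O(n\alpha\lambda(M_s))=O(n\alpha\Lambda)$, because $M_s\le2\alpha n^s$.

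Finally, we output the average of a large constant number of estimates from Theorem~\ref{thm:advice} with $M=\widehat M$. We abort if the number of queries in this phase would exceed a large constant times $Q(n,\alpha,\widehat M,\eps)$. If $M_s\le\widehat M\le400M_s$, then by the inequalities of Chebyshev and Markov we output a value in $(1\pm\eps)M_s$ with probability at least $0.9$.

As a function of $M$, including the cap on $\alpha$, the quantity $Q$ is built by sums and minima from powers of $M$ with exponents in $[-2,0]$. Hence
\[
Q(n,\alpha,\widehat M,\eps)\le\max\{1,M_s/\widehat M\}^2\cdot Q(n,\alpha,M_s,\eps),
\]
and the bound on the expected cost follows.
\end{proof}

\section{Lower bounds for bounded degeneracy}

In this section the algorithm may ask for the degree of any vertex, or for the $i$-th entry of its adjacency list. Two such queries suffice to simulate any query of the DDME problem. As in ERS, the hard graphs may have isolated vertices.

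\begin{theorem}\label{thm:lb}
For every $s\ge1$ there is $c>0$ such that the following holds. Let $\alpha\ge1$, $\max\{1/c,\alpha^{s+1}\}\le M\le\alpha n^s$ and $0<\eps\le c$. Suppose that an algorithm solves DDME on all $n$-vertex graphs with $\alpha(G)\le\alpha$ and $cM\le M_s\le M$. Then on one of these graphs it makes at least $c\cdot Q(n,\alpha,M,\eps)$ queries in expectation.
\end{theorem}

By~\eqref{eq:basic}, this covers all feasible parameters up to constant factors.

It is convenient to ignore constants at first. Fix real numbers $n,\alpha,M,\eps$ with $\alpha\ge1$, $\alpha^{s+1}\le M\le\alpha n^s$ and $0<\eps\le1$.

\begin{definition}
A number $q$ is {\sf hard} if there is a family of graphs with the following properties. The graphs share a vertex set of size $O(n)$, have degeneracy at most $\alpha$, and satisfy $M_s=O(M)$. For some constant $c'>0$, estimating $M_s$ on the family within an additive error $c'\eps M$, with probability $2/3$, requires $\Omega(q)$ queries in expectation.
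\end{definition}

We use the following standard method. Suppose that, for two input distributions and any common history, the distributions of the next answer have $\chi^2$-divergence at most $\kappa$. By the chain rule for relative entropy and Pinsker's inequality, the transcripts of $q$ steps are then at total variation distance $O(\sqrt{q\kappa})$.

\subsection{Hidden stars and hidden bicliques}

Both constructions reduce from approximate counting. We include a proof of the folklore bound that we need.

\begin{claim}\label{clm:count}
Let $\Delta>0$ and $N\ge w\ge\max\{1,\Delta\}$. Distinguishing strings of length $N'=16\lceil N\rceil$ with $w'=\lceil w\rceil$ ones from those with $w'+\lceil\Delta\rceil$ ones, with probability $2/3$, requires reading $\Omega(\min\{N,Nw/\Delta^2\})$ bits in expectation.
\end{claim}

\begin{proof}
Take uniform strings of the two weights, and an algorithm that reads at most $q\le N'/2$ bits. Halt it once it has seen at least $w'/2$ ones. By Markov's inequality this happens with probability $O(q/N')$. Until then, the next bit of the lighter string is $1$ with probability between $w'/(2N')$ and $1/8$. For the heavier string, this probability is larger by at most $2\lceil\Delta\rceil/N'$. So each step has $\chi^2$-divergence $O(\lceil\Delta\rceil^2/(N'w'))$. The distance between the transcripts is thus below $1/10$ when $q$ is a small constant times $\min\{N,Nw/\Delta^2\}$. Truncation and Markov's inequality extend the bound to the expected number of reads.
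\end{proof}

\begin{lemma}\label{lem:lb-star}
If $\beta\ge1$, then $\min\{n,\Qs\}$ is hard.
\end{lemma}

\begin{proof}
Set
\[
d=\min\{n,\max\{\beta,1/\Lambda\}\},\qquad N=\frac{n\beta}d,\qquad w=\min\Big\{N,\frac M{d^s}\Big\},\qquad\Delta=\frac{\eps M}{d^s}.
\]
Then $\beta\le d\le n$, $1\le N\le n$ and $N\ge\min\{n,\Qs\}$.

Take $\lfloor\beta\rfloor$ edge-disjoint perfect matchings on a set of $\Theta(n)$ background vertices. Choose the constant so that these contain $N'=16\lceil N\rceil$ edge-disjoint pieces, each consisting of $\lceil d\rceil$ edges from a single matching. Add a new vertex, called a center, for each piece. A string in $\{0,1\}^{N'}$ defines a graph as follows. If the bit of a piece is $0$, its center is isolated. If the bit is $1$, we delete the edges of the piece and join their endpoints to its center. The $i$-th entry in the list of a background vertex always corresponds to the $i$-th matching. So every query can be answered by reading one bit.

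The background vertices have degree $\lfloor\beta\rfloor$ and the centers form an independent set, so the degeneracy is at most $\alpha$. The background contributes a fixed amount $O(n\beta^s)=O(M)$ to $M_s$, and each bit equal to $1$ contributes $(2\lceil d\rceil)^s$. It remains to check that Claim~\ref{clm:count} applies and gives the desired bound.

First, $d^s\le M$, so that $w\ge1$. This is clear if $d=\beta$. Otherwise $d\le1/\Lambda$, so one of $d^s\le T$, $n\beta d^{2s-1}\le MT$ and $dn^{s-1}\le T$ holds. Since $d\le n$, each of them implies $d^s\le M$.

If $d\ge1/\Lambda$, then $d^s\ge T$ and $n\beta d^{2s-1}\ge MT$. These say that $\Delta^2\le M/d^s$ and $\Delta^2\le N$. So $\Delta^2\le w$, and the claim gives $\Omega(N)$. Otherwise $d=n$ and $N=\beta$. Since $M\le\beta n^s$, we have $w=M/n^s$ and $\Delta=\eps w$. Thus $Nw/\Delta^2=\beta n^s/T\ge\Qs$.
\end{proof}

\begin{lemma}\label{lem:lb-hit}
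If $\beta=(M/n)^{1/s}$, then $\min\{n,\Qh\}$ and $\min\{n,\Qs\}$ are both hard.
\end{lemma}

\begin{proof}
Let $N=\min\{n,\Qh\}$, $d=n/N$ and $a=\min\{\alpha,d\}$. By the definition of $\Qh$, we have $ad^s=\max\{1,T\}$. Let $w=M/(ad^s)\in[1,\eps^{-2}]$ and $\Delta=\eps w\le\sqrt w$.

Suppose that $w\le N$. Give each bit of a string its own block of $\lfloor a\rfloor+\lfloor d\rfloor$ vertices. The block is a copy of $K_{\lfloor a\rfloor,\lfloor d\rfloor}$ if the bit is $1$, and has no edges otherwise. Each copy has degeneracy at most $\alpha$ and contributes $\Theta(ad^s)$ to $M_s$. By Claim~\ref{clm:count}, $N$ is hard.

If $\beta<1$, then $M<n$, and so $w\le N$ holds. In this case $\min\{n,\Qs\}\le\min\{n,nT^{-1/s}\}\le N$ is hard too. If $\beta\ge1$, then $\min\{n,\Qs\}$ is hard by Lemma~\ref{lem:lb-star}. That lemma also covers the remaining case $w>N$, since then $N\le\min\{n,\eps^{-2}\}\le\min\{n,\Qs\}$ by Claim~\ref{clm:calc}(1).
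\end{proof}

\subsection{Measuring the size of a dense subgraph}

Let $\ell\ge1$ be an integer and $\eta=1/\ell$. Let $a\le d$ be positive multiples of $\ell$, and let $N\ge8d$. We define two distributions over bipartite graphs on $N$ vertices. In both, a vertex has one of three types: left (of degree $d$), right (of degree $a$), or isolated.
\begin{compactitem}
\item In $\mathcal G_0$ there are $a$ left and $d$ right vertices, forming a complete bipartite graph.
\item In $\mathcal G_1$ there are $(1+\eta)a$ left and $(1+\eta)d$ right vertices, forming a uniformly random simple bipartite graph with the required degrees.
\end{compactitem}
The vertex labels and the orders of the adjacency lists are uniformly random. All these graphs have degeneracy at most $a$. The moment is $ad^s+da^s=\Theta(ad^s)$ under $\mathcal G_0$, and exactly $1+\eta$ times this under $\mathcal G_1$.

\begin{lemma}\label{lem:gadget}
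For a deterministic algorithm that makes at most $q\le a/20$ queries, the transcripts under $\mathcal G_0$ and $\mathcal G_1$ are at total variation distance $O\big(\eta\sqrt{qd/N+q^2/a}\,\big)$.
\end{lemma}

\begin{proof}
Call a vertex \emph{seen} once it appears in a query or an answer. We reveal the type of every seen vertex. Whenever an edge is discovered, we also reveal its position in the lists of both endpoints. A query then consists of at most two steps: revealing the type of an unseen vertex, and revealing an unknown list entry of a seen vertex. At most $2q\le a/10$ vertices are ever seen. We bound the $\chi^2$-divergence of each step under $\mathcal G_1$ from the same step under $\mathcal G_0$.

In a step of the first kind, the three types have probabilities $\Theta(a/N)$, $\Theta(d/N)$ and $\Theta(1)$ under $\mathcal G_0$. Under $\mathcal G_1$ these change by $O(\eta a/N)$, $O(\eta d/N)$ and $O(\eta d/N)$, respectively. The divergence is $O(\eta^2d/N)$.

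For the second kind we need the following fact. Under $\mathcal G_1$, given the history, a seen left vertex $u$ and a seen right vertex $v$ are non-adjacent with probability at most $4\eta$. This is trivial for $\eta\ge1/4$. For $\eta<1/4$ we use a standard switching argument. Condition also on the types of all vertices. The graph is then uniform among those that have the required degrees and contain the discovered edges. On the opposite side, each left vertex has $\eta d$ non-neighbors and each right vertex has $\eta a$.

Consider such a graph in which $uv$ is a non-edge. Choose a left--right non-edge $u'v'$ such that $uv'$ and $u'v$ are undiscovered edges, and replace these two edges by $uv$ and $u'v'$. The number of choices is at least
\[
\eta ad-(\eta d+q)\eta a-(\eta a+q)\eta d\ge0.4\,\eta ad.
\]
Each resulting graph arises in at most $\eta d\cdot\eta a$ ways, since $uv'$ and $u'v$ are non-edges in it. Double counting bounds the probability by $2.5\eta$, which proves the fact.

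Now reveal an unknown entry of a seen vertex that has $e\ge0.9a$ undiscovered edges. Given the graph, the answer is uniform among the corresponding $e$ neighbors. Consider a seen vertex of the opposite side that is not yet known to be a neighbor. It is the answer with probability $1/e$ under $\mathcal G_0$, and with probability in $[(1-4\eta)/e,1/e]$ under $\mathcal G_1$. In all other cases the answer is a uniform unseen vertex. This has probability at least $1/2$ under $\mathcal G_0$, and its probability changes by at most $8\eta q/e$. The position of the edge in the list of the answer is uniform among the unknown positions, under both distributions. So the divergence is $O(\eta^2q/a)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $G$ consist of $t$ independent blocks of $N$ vertices, where block $j$ is drawn from $\mathcal G_{b_j}$ for a uniform bit $b_j$. For a sufficiently small constant $c'>0$, estimating $M_s$ within $c'\sqrt t\cdot ad^s/\ell$, with probability $2/3$, requires
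\[
\Omega\big(t\cdot\min\{\ell^2N/d,\ \ell\sqrt a,\ a\}\big)
\]
queries in expectation.
\end{lemma}

\begin{proof}
Let $\tau=1/400$. Let $q_0$ be a small constant times the minimum above, chosen so that Lemma~\ref{lem:gadget} bounds the distance by $\tau$ for up to $q_0$ queries. Suppose that an algorithm makes at most $\tau tq_0$ queries in expectation.

Given its coins, a transcript imposes a separate condition on each block. So the bits remain independent given the coins and the transcript. The posterior probability $\pi_j$ that $b_j=1$ depends only on the queries and answers in block $j$. Call block $j$ \emph{decided} if $|2\pi_j-1|>0.1$.

Fix the coins and all blocks other than $j$, and stop the algorithm before it exceeds $q_0$ queries to block $j$. This is a deterministic algorithm for a single block. For it, $\EX|2\pi_j-1|$ equals the total variation distance, which is at most $\tau$. Hence, if $q_j$ is the number of queries of the original algorithm to block $j$,
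\[
\Pr[j\text{ is decided}]\le10\tau+\Pr[q_j>q_0]\le10\tau+\EX[q_j]/q_0.
\]
The expected number of decided blocks is thus at most $11\tau t$. So, except with probability $22\tau$, more than half of the blocks are undecided.

In that event, every value of $\sum_jb_j$ has posterior probability at most $0.55$. It also has posterior probability $O(1/\sqrt t)$, since each undecided bit can be generated by tossing a fair coin with probability $0.9$ and a biased one otherwise. Therefore every interval whose length is a sufficiently small constant times $\sqrt t$ has posterior probability at most $0.55$. A successful estimate of $M_s$ confines $\sum_jb_j$ to such an interval. The success probability is then at most $0.55+22\tau<2/3$.
\end{proof}

\begin{lemma}\label{lem:lb-col}
If $\beta=(M/n)^{1/s}$, then $\min\{n,\Qc\}$ is hard.
\end{lemma}

\begin{proof}
Let $q=\Qc$ and $p=q/n$. By Lemma~\ref{lem:lb-hit}, we may assume that $\Qs<n$ and $q>\max\{\Qs,\Qh\}$. Claim~\ref{clm:calc}(1) then gives $\eps^2n>1$ and $\eps^{-2}\le q\le n$. Take $d=d_0$ and $r_0$ from Claim~\ref{clm:calc}(3), so that $d>1/p\ge1$ and $\sqrt{r_0}\ge\eps^2q\ge1$. Set
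\[
a=\min\{\alpha,d\},\qquad t=\frac M{ad^s},\qquad\ell=\frac1{\eps\sqrt t},\qquad N=\frac nt.
\]
Since $d\le(M/\alpha)^{1/s}$, we have $t\ge1$. From $ad^{s-1}=pT$ we get
\[
\ell^2=pd>1,\qquad a/\ell^2=r_0\ge1,\qquad N/d=\eps^2q\ge1.
\]
It follows that
\[
t\cdot\min\{\ell^2N/d,\ \ell\sqrt a,\ a\}=t\ell^2\min\{\eps^2q,\sqrt{r_0},r_0\}=q,
\qquad \sqrt t\cdot ad^s/\ell=\eps M.
\]
Now round $t$ and $\ell$ down to integers, round $a$ and $d$ down to multiples of the new $\ell$, and replace $N$ by $8\lceil N\rceil$. Each parameter changes by at most a constant factor. The graphs of Lemma~\ref{lem:sum} then have $O(n)$ vertices, degeneracy at most $\alpha$ and moment $O(M)$. That lemma shows that $q$ is hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $\beta=\alpha$, then $Q=\min\{n,\Qs\}$ is hard by Lemma~\ref{lem:lb-star}. Otherwise $Q$ is at most three times one of the quantities in Lemmas~\ref{lem:lb-hit} and~\ref{lem:lb-col}. So $Q$ is always hard. Choose a constant $c_1\ge2$ such that the hard families have at most $c_1n$ vertices and moment at most $c_1M$, and are hard for the additive error $\eps M/c_1$.

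Let $\kappa=1/(2c_1)$, and take the hard family for
\[
n'=\kappa n,\qquad\alpha'=\max\{1,\kappa\alpha\},\qquad M'=\kappa^{s+1}M,\qquad\eps'=c_1\kappa^{-(s+1)}\eps.
\]
If $c$ is small enough, then $(\alpha')^{s+1}\le M'\le\alpha'(n')^s$ and $\eps'\le1$, as required. The value of $Q$ changes by a constant factor. The graphs have at most $n/2$ vertices and moment at most $M/2$, and they are hard for the additive error $\eps M$.

Add to each of them the same disjoint complete bipartite graph, with sides of sizes $\lfloor\alpha'\rfloor$ and $\lfloor(M'/\alpha')^{1/s}\rfloor$. It has at most $2n'\le n/2$ vertices, degeneracy at most $\alpha$, and moment between $2^{-s-1}M'$ and $2M'\le M/2$. Pad with isolated vertices up to $n$. The resulting graphs satisfy $cM\le M_s\le M$, and on them a $(1\pm\eps)$-approximation has additive error at most $\eps M$.
\end{proof}

\subsection{On pair queries}

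The lower bounds of ERS also allow queries that ask whether two given vertices are adjacent. In the constructions of Lemmas~\ref{lem:lb-star} and~\ref{lem:lb-hit}, such a query can be answered by reading one bit. So our bounds remain optimal with pair queries whenever $Q=O(\Qs+\Qh)$, and this includes both cases of Theorem~\ref{thm:intro}. Lemma~\ref{lem:gadget} does not extend to pair queries, and we do not determine the complexity of that stronger model in the range where $\Qc$ dominates.

\begin{thebibliography}{99}
\small
\bibitem{ABGPRY} M.~Aliakbarpour, A.~S.~Biswas, T.~Gouleakis, J.~Peebles, R.~Rubinfeld and A.~Yodpinyanee. Sublinear-time algorithms for counting star subgraphs via edge sampling. \emph{Algorithmica}, 2018. arXiv:1601.04233.

\bibitem{ARS} K.~Avrachenkov, B.~Ribeiro and J.~K.~Sreedharan. Inference in OSNs via lightweight partial crawls. In \emph{SIGMETRICS}, 2016.

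\bibitem{ART} K.~Avrachenkov, B.~Ribeiro and D.~Towsley. Improving random walk estimation accuracy with uniform restarts. In \emph{WAW}, 2010.

\bibitem{BT} L.~Beretta and J.~T\v{e}tek. Better sum estimation via weighted sampling. \emph{ACM Transactions on Algorithms}, 20(3), 2024.

\bibitem{Chanda} D.~Chanda. Improved bounds for estimating average degree of graphs. arXiv:2511.03650.

\bibitem{EHNRT} T.~Eden, J.~B.~T.~Houen, S.~Narayanan, W.~Rosenbaum and J.~T\v{e}tek. Bias reduction for sum estimation. arXiv:2208.01197.

\bibitem{ERR} T.~Eden, D.~Ron and W.~Rosenbaum. The arboricity captures the complexity of sampling edges. In \emph{ICALP}, 2019.

\bibitem{ERS} T.~Eden, D.~Ron and C.~Seshadhri. Sublinear time estimation of degree distribution moments: The degeneracy connection. In \emph{ICALP}, 2017. arXiv:1604.03661. Journal version (The arboricity connection) in \emph{SIAM Journal on Discrete Mathematics}, 2019.

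\bibitem{ER} T.~Eden and W.~Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. In \emph{APPROX/RANDOM}, 2018.

\bibitem{ES} T.~Eden and C.~Seshadhri. A note on approximating the average degree of bounded arboricity graphs. arXiv:2603.08694.

\bibitem{FS} C.~Fan and W.~Shin. The matching number characterizes the query complexity of edge counting and degree moment estimation. arXiv:2610.14604.

\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM Journal on Computing}, 35:964--984, 2006.

\bibitem{GR} O.~Goldreich and D.~Ron. Approximating average parameters of graphs. \emph{Random Structures \& Algorithms}, 32:473--493, 2008.

\bibitem{GRS} M.~Gonen, D.~Ron and Y.~Shavitt. Counting stars and other small subgraphs in sublinear-time. \emph{SIAM Journal on Discrete Mathematics}, 25:1365--1411, 2011.

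\bibitem{KLS} L.~Katzir, E.~Liberty and O.~Somekh. Estimating sizes of social networks via biased sampling. In \emph{WWW}, 2011.

\bibitem{Sznitman} A.-S.~Sznitman. \emph{Topics in Occupation Times and Gaussian Free Fields}. European Mathematical Society, 2012.

\bibitem{TT} J.~T\v{e}tek and M.~Thorup. Edge sampling and graph parameter estimation via vertex neighborhood accesses. In \emph{STOC}, 2022. arXiv:2107.03821.
\end{thebibliography}

\end{document}
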